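\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\se}{\mathsf e}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\bb}{{\bar\bullet}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Op}{Op}

\title{Gaudin model in non-semisimple Deligne categories}
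\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectrum of the Gaudin model on tensor products of copies of $V$ and $V^*$ in Deligne's categories $\Rep(GL_t)$ and $\Rep(O_t)$ for every complex $t$. This includes the integers, where the categories are not semisimple. For generic marked points, the spectrum is simple on every cell module of the Brauer and walled Brauer algebras, and the generalized eigenspaces are indecomposable objects (for $O_t$ with $t$ even, multiplicity-free sums of them).

We deduce the Bethe ansatz conjecture, at generic marked points, for the mixed tensor spaces of $GL(M|N)$ and the tensor spaces of $OSp(M|2N)$, with no typicality assumption. The generalized eigenspaces correspond bijectively to ratios of monodromy-free differential operators with prescribed singularities.
\end{abstract}

\maketitle

\section{Introduction}
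\subsection{}
Deligne's categories $\Rep(GL_t)$ and $\Rep(O_t)$, see \cite{D}, extend the tensor representations of the general linear and orthogonal groups to a complex rank $t$. They are semisimple if $t\notin\Z$. For $t\in\Z$ they are not, and these values govern the classical supergroups. There are full tensor functors to the representations of $GL(M|N)$ when $t=M-N$, and of $OSp(M|2N)$ when $t=M-2N$, see \cite{BS}, \cite{CW}, \cite{LZ}. We call the two series case GL and case O, and put
\[ \tau=t\ \text{ in case GL},\qquad \tau=t-1\ \text{ in case O}. \]

A word $f=f_1\dots f_n$ in the letters $\bullet=V$ and $\circ=V^*$ (only $\bullet$ in case O) is an object of the category. Its endomorphism algebra $B_f(t)$ is a walled Brauer algebra or a Brauer algebra. Let $U\subset\C^n$ be the set of points $z$ with distinct coordinates. The Gaudin Hamiltonians are the commuting elements
\[ H_a=\sum_{b\ne a}\frac{s_{ab}-e_{ab}}{z_a-z_b}\in B_f(t),\qquad a=1,\dots,n. \]
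Here $s_{ab}$ is the transposition and $e_{ab}$ is the contraction of the factors $a$ and $b$. Each is taken to be zero when the letters do not allow it.

\subsection{}
For a simple Lie algebra, the Bethe ansatz conjecture in the form going back to \cite{FFR} matches the eigenvectors of the Gaudin model with monodromy-free opers. It was proved in \cite{MTV1} and \cite{Ryb}. Feigin, Rybnikov and Uvarov \cite{FRU} constructed the Bethe algebra in $\Rep(GL_t)$. For polynomial and dual polynomial factors, they described it by pseudo-differential operators of order $t$, for $t$ outside an unspecified finite set. Their motivation was the conjecture that eigenvectors for $\mathfrak{gl}_{M|N}$ correspond to ratios of monodromy-free differential operators, see \cite{HMVY}. For the orthosymplectic series, Lu and Mukhin \cite{LM} attached such ratios to solutions of the Bethe equations and expected them to give the eigenvalues.

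The completeness theorems for the Gaudin model that we know of concern completely reducible tensor products. Among them are the results for vector representations of classical Lie algebras \cite{LMV}, polynomial modules \cite{MVY}, \cite{CL1}, unitarizable modules \cite{CL2}, \cite{CCL}, and $\Rep(GL_t)$ with generic $t$ \cite{EMVZ}. At an integer $t$ the Hamiltonians can have Jordan blocks for every $z$. For example, if $t=0$ and $f=\bullet\circ$, then $H_1$ is nonzero and nilpotent. Our first theorem shows what completeness means in this situation.

\begin{thm}\label{A}
Let $t\in\C$ be arbitrary, and let $z$ be generic.
\begin{enumerate}
\item The $H_a$ are diagonalizable with simple joint spectrum on every cell module of $B_f(t)$, and hence on every simple module.
\item The centralizer of the $H_a$ in $B_f(t)$ is commutative, and its dimension does not depend on $t$.
\item Every joint generalized eigenspace of the $H_a$ in $f$ is an indecomposable object, except in case O with $t\in2\Z$. In that case it is a sum of pairwise non-isomorphic indecomposable objects.
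\end{enumerate}
\end{thm}

``Generic'' always means outside a proper closed subset of $U$, which may depend on $t$ and $f$. The exception in (3) is necessary: for $O_2$ and $n=2$, the unit object and $\Lambda^2V$ have the same eigenvalue.

\subsection{}
Write $\partial=d/du$, and let $*$ be the formal adjoint. For $p_a\in\C$ put $d_a=\partial+(u-z_a)^{-1}-p_a$. Let $\Op_t(f,z)$ be the set of pseudo-differential operators $L=\partial^\tau+\sum_{i\ge1}b_i(u)\partial^{\tau-i}$ with the following properties.
\begin{itemize}
\item The $b_i$ are rational, have poles only at $z_1,\dots,z_n$, and satisfy $b_i=O(u^{-i})$ at infinity.
\item For each $a$ there is $p_a\in\C$ such that the following operator has no pole at $z_a$: in case GL, $d_aL$ if $f_a=\bullet$ and $Ld_a^*$ if $f_a=\circ$; in case O, $d_aLd_a^*$.
\end{itemize}
The second property is the no-monodromy condition, see Remark \ref{higher}. We will see that $L$ determines $p=(p_1,\dots,p_n)$.

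\begin{thm}\label{B}
For all $t\in\C$ and all $z\in U$, the map $L\mapsto p$ is a bijection from $\Op_t(f,z)$ onto the joint spectrum of the $H_a$ in $B_f(t)$.
\end{thm}

For $t\notin\Z$ we also show that the $H_a$ generate a maximal commutative subalgebra of $B_f(t)$ for every $z\in U$ (Theorem \ref{cyclic}).

\subsection{}
Let $G=GL(M|N)$ and $N'=N$, or $G=OSp(M|2N)$ and $N'=2N+1$. Let $t$ be the superdimension of the natural module, and let $V^f$ be the tensor space of $G$ given by $f$. The $H_a$ act on $V^f$ as the usual Gaudin Hamiltonians. The next theorem is the Bethe ansatz conjecture for these spaces.

\begin{thm}\label{C}
Let $z$ be generic. The map $L\mapsto p$ identifies the joint spectrum of the $H_a$ on $V^f$ with the set of $L\in\Op_t(f,z)$ of the form $D_1D_2^{-1}$, where $D_1$ and $D_2$ are monic differential operators of orders $M$ and $N'$ all of whose solutions are rational.

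Each generalized eigenspace is an indecomposable $G$-module, except for $OSp(M|2N)$ with $M$ even. In that case it is a sum of pairwise non-isomorphic indecomposable modules.
\end{thm}

We do not treat tensor factors other than $V$ and $V^*$. For $t\in\Z$, we do not determine the Jordan structure at non-generic $z$.

\subsection{}
Mukhin, Tarasov and Varchenko \cite{MTV2} identified the Gaudin spectrum of the symmetric group with the nilpotent locus in Wilson's Calogero--Moser space \cite{W}. See \cite{EG}, \cite{B} for the link with Cherednik algebras and \cite{ALTZ} for the link with the KP hierarchy. We find that in the presence of contractions the Calogero--Moser matrix also has an invertible part, which is fixed by an involution depending on $t$. Wilson's factorization splits this part off. That reduces the multiplicity of any eigenvalue to a question about Jucys--Murphy elements and one standard tableau, which we are free to choose. We choose it by a variant of the translation functor induction of \cite{BS}, \cite{CD}.

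\subsection{}
Section \ref{s2} collects facts about Deligne's categories, and Section \ref{s3} constructs the tableaux. Section \ref{s4} places the spectrum in the Calogero--Moser space. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Preliminaries on Deligne's categories}\label{s2}
\subsection{}
We call the letters \emph{colours}. The involution $\ep\mapsto\bar\ep$ exchanges the two colours in case GL and fixes the only colour in case O. Let $S_f\subset S_n$ be the group of colour-preserving permutations. A \emph{shape} is a family $\lambda=(\lambda^\ep)$ of partitions indexed by the colours, and $|\lambda|$ is its total size. A \emph{matching} is a set of disjoint arcs $\{a,b\}$ with $f_a=\bar f_b$. The remaining sites are \emph{free}. Let $\Lambda_f$ be the set of shapes $\lambda$ for which some matching has $|\lambda^\ep|$ free sites of each colour $\ep$.

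The cell module is $\Delta_t(\lambda)=\bigoplus_\pi S_\pi$, where $\pi$ runs over these matchings and $S_\pi$ is a copy of the Specht module $S^\lambda=\bigotimes_\ep S^{\lambda^\ep}$. As an $S_f$-module it is induced from the stabilizer of $\pi$, which acts on $S_\pi$ through its action on the free sites. For $f_a=\bar f_b$,
\begin{equation}\label{cell}
e_{ab}|_{S_\pi}=\begin{cases}
t&\text{if }\{a,b\}\in\pi,\\
s_{bc}&\text{if }\{a,c\}\in\pi,\ c\ne b\quad(\text{and symmetrically in }a,b),\\
0&\text{if $a$ and $b$ are free.}
\end{cases}
\end{equation}
Every simple module is a quotient of a cell module. If $t\notin\Z$, then $B_f(t)=\prod_{\lambda\in\Lambda_f}\End\Delta_t(\lambda)$. See \cite{We}, \cite{GL}, \cite{CDDM}.

\subsection{}
The \emph{shifted content} of the box in row $i$ and column $j$ is $j-i+\tau/2$. A \emph{step of type} $(\ep,\rho)$ changes a shape $\nu$ in one of two ways: it adds a box of shifted content $\rho$ to $\nu^\ep$, or it removes a box of shifted content $-\rho$ from $\nu^{\bar\ep}$. We call $\ep$ its colour and $\rho$ its residue. A \emph{path} is a sequence of steps starting at the empty shape. A \emph{tableau} is a path without removals.

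The Jucys--Murphy element $J_a=\tau/2+\sum_{b<a}(s_{ab}-e_{ab})$ commutes with $B_{f_1\dots f_{a-1}}(t)$. For $b\in B_f(t)$, $\lambda\in\Lambda_{f\ep}$ and a polynomial $g$,
\begin{equation}\label{branch}
\tr\bigl(b\,g(J_{n+1})\,|\,\Delta_t(\lambda)\bigr)=\sum g(\rho)\tr\bigl(b\,|\,\Delta_t(\nu)\bigr),
\end{equation}
where the sum is over the steps $\nu\to\lambda$ of colour $\ep$ with $\nu\in\Lambda_f$. Indeed, for a diagram $b$ both sides are polynomial in $t$. For large integers $t$ the formula follows from the rule for tensoring with $V$ or $V^*$ and the eigenvalues of the Casimir element; compare \cite{N}, \cite{BS}.

So the joint eigenvalues of the $J_a$ on $\Delta_t(\lambda)$, with multiplicity, are the residue sequences of the paths with colours $f$ ending at $\lambda$. If $t\notin\Z$, a path is determined by the types of its steps, and this spectrum is simple. It follows that $\sum_aJ_a$ acts on $\Delta_t(\lambda)$ by the sum of the shifted contents of $\lambda$, first for $t\notin\Z$ and then for all $t$. Finally,
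\begin{equation}\label{limit}
z_aH_a+\tau/2\longrightarrow J_a\qquad\text{as all } z_b/z_{b+1}\to0 .
\end{equation}
Hence for $t\notin\Z$ and generic $z$, the $H_a$ have simple spectrum on $\Delta_t(\lambda)$.

\subsection{}
An idempotent $\se\in B_f(t)$ defines an object $R=(f,\se)$. Its \emph{class} is the formal sum
\[ [R]=\sum_{\lambda\in\Lambda_f}\rk\bigl(\se\,|\,\Delta_t(\lambda)\bigr)\,\lambda . \]
This is the lifting map of \cite{CW} and \cite{CH}, from which we take the following facts. The class is additive and depends only on the isomorphism class of $R$. The category is Krull--Schmidt, and its indecomposable objects $R(\mu)$ are indexed by shapes. Here $R(\mu)=(f,\se)$, where $f$ has $|\mu^\ep|$ letters of each colour and $\se$ is a primitive idempotent that does not kill the simple module $\Delta_t(\mu)=S^\mu$.

Thus the coefficient of $\lambda$ in $[R(\mu)]$ is the composition multiplicity of $S^\mu$ in $\Delta_t(\lambda)$, and $[R(\mu)]$ is $\mu$ plus shapes of smaller size. In particular, an object is determined by its class, and we have:
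\begin{itemize}
\item[$(\star)$] If $\mu$ has coefficient $\kappa$ in $[R]$ and no shape of larger size occurs, then $R(\mu)^{\oplus\kappa}$ is a summand of $R$.
\end{itemize}

Let $F_{\ep,\rho}R$ be the generalized $\rho$-eigenspace of $J_{n+1}$ in $R\otimes\ep$. By \eqref{branch}, its class is obtained from $[R]$ by performing all steps of type $(\ep,\rho)$. For a tableau $T$, let $R_T$ be obtained from the unit object by applying these operations along $T$. Then $R_T=(f,\se_T)$, where $f$ is the colour sequence of $T$ and $\se_T$ is the spectral projector of the $J_a$ for its residue sequence.

\section{Paths with prescribed residues}\label{s3}
\subsection{}
Let $o^\ep_\lambda:\C\to\{0,1\}$ be the indicator function of the set $\{\lambda^\ep_i-i+\frac{\tau+1}2\}_{i\ge1}$. The jump $j^\ep_\lambda(\rho)=o^\ep_\lambda(\rho+\hf)-o^\ep_\lambda(\rho-\hf)$ equals $1$ if $\lambda^\ep$ has a removable box of shifted content $\rho$, equals $-1$ if it has an addable one, and is $0$ otherwise. The \emph{weight} of $\lambda$ is the family of functions
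\[ \omega^\ep_\lambda(x)=o^\ep_\lambda(x)+o^{\bar\ep}_\lambda(-x). \]

\begin{lem}\label{weight}
The weight of the endpoint of a path depends only on the types of its steps. At most two steps of a given type end at $\lambda$, and whether there are two depends only on the weight of $\lambda$. The same holds for steps starting at $\lambda$.
\end{lem}
\begin{proof}
Put $d=\delta_{\rho+1/2}-\delta_{\rho-1/2}$. A step of type $(\ep,\rho)$ adds $d(x)$ to $o^\ep(x)$ or $d(-x)$ to $o^{\bar\ep}(x)$. Both change the weight in the same way. The jump of $\omega^\ep_\lambda$ at $\rho$ is $j^\ep_\lambda(\rho)-j^{\bar\ep}_\lambda(-\rho)$. It equals $2$ exactly when two steps of type $(\ep,\rho)$ end at $\lambda$, and $-2$ exactly when two start there.
\end{proof}

Call a removable box of $\mu$ \emph{good} if the step adding it is the only step of its type ending at $\mu$. If $t\notin\Z$, all removable boxes are good.

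\begin{lem}\label{minimal}
Let $t\in\Z$, and suppose that $\mu$ has no good box. Then $g(x)=o^\bullet_\mu(x)-o^\bb_\mu(-x)$ is non-increasing on $\frac{\tau+1}2+\Z$, and $[R_T]=\mu$ for every tableau $T$ of shape $\mu$.
\end{lem}
\begin{proof}
The jump of $g$ at $\rho$ is $j^\bullet_\mu(\rho)+j^\bb_\mu(-\rho)$. If one term is $1$, the other is $-1$, since no box is good. So $g$ is non-increasing. Choose a real $x_0\notin\frac{\tau+1}2+\Z$ with $g\ge0$ to its left and $g\le0$ to its right.

Let $\lambda$ be the endpoint of a path with the same types as $T$. It has the weight of $\mu$. Hence, wherever $o^\bullet_\lambda-o^\bullet_\mu$ is nonzero, it equals $-g$. Therefore all terms of
\[ |\lambda^\bullet|-|\mu^\bullet|=\sum_x(x-x_0)\bigl(o^\bullet_\lambda(x)-o^\bullet_\mu(x)\bigr) \]
are non-negative. The path has only $|\mu^\bullet|$ steps of colour $\bullet$, so all terms vanish. Thus $\lambda^\bullet=\mu^\bullet$, and equality of weights gives $\lambda=\mu$. The path then has no removals, so it is $T$.
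\end{proof}

\subsection{}
Define a tableau $T_\mu$ of shape $\mu$ recursively. If $\mu$ has no good box, take any tableau. Otherwise choose a good box, let $\nu$ be $\mu$ without it, and append to $T_\nu$ the step $\nu\to\mu$, of type $(\ep,\rho)$ say. Put $\widetilde R(\mu)=R_{T_\mu}$. Its class is $\mu$ plus smaller shapes, so $R(\mu)$ is a summand of $\widetilde R(\mu)$.

\begin{prop}\label{tab}
\begin{enumerate}
\item All coefficients of $[\widetilde R(\mu)]$ are $0$ or $1$.
\item If $\mu$ has a good box and $\nu,\ep$ are as above, then $R(\nu)$ is a summand of $R(\mu)\otimes\bar\ep$.
\item Except in case O with $t\in2\Z$, we have $\widetilde R(\mu)\cong R(\mu)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $|\mu|$. By Lemma \ref{minimal} we may assume that $\mu$ has a good box. Put $F=F_{\ep,\rho}$ and $F^\vee=F_{\bar\ep,-\rho}$. The steps of type $(\bar\ep,-\rho)$ are the reversed steps of type $(\ep,\rho)$. By Lemma \ref{weight}, each shape in $[\widetilde R(\mu)]=[F\widetilde R(\nu)]$ is the end of exactly one step of type $(\ep,\rho)$. This gives (1).

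Let $\kappa\in\{1,2\}$ be the number of steps of this type starting at $\nu$. By Lemma \ref{weight}, no shape in $[\widetilde R(\nu)]$ has more. So, coefficientwise,
\begin{equation}\label{EF}
[F^\vee\widetilde R(\mu)]\le\kappa\,[\widetilde R(\nu)].
\end{equation}
Hence $[F^\vee R(\mu)]$ contains $\nu$ and no larger shape, and $(\star)$ gives (2).

For (3), write $\widetilde R(\mu)=R(\mu)\oplus C$. By induction $\widetilde R(\nu)\cong R(\nu)$. It suffices to show that $\nu$ has coefficient $\kappa$ in $[F^\vee R(\mu)]$. Indeed, $(\star)$ and \eqref{EF} then give $[F^\vee C]=0$. This forces $C=0$, because each shape in $[C]$ is the end of a step of type $(\ep,\rho)$.

For $\kappa=1$ there is nothing more to prove. For $\kappa=2$, the second step from $\nu$ leads to a shape $\mu^-$, obtained from $\mu$ by removing two boxes of shifted contents $\rho$ and $-\rho$. We must show that $S^\mu$ is a composition factor of $\Delta_t(\mu^-)$, and we follow \cite{DWH}. The two boxes are not in one column, since that would require case O and $2\rho=\pm1$, hence $t\in2\Z$. By Pieri's rule, $\Delta_t(\mu^-)$ contains an $S_f$-submodule $S^\mu$. On it, $\sum J_a$ and $\sum J_a+\sum_{a<b}e_{ab}$ act by the sums of the shifted contents of $\mu^-$ and of $\mu$. These sums are equal, so $\sum e_{ab}$ kills $S^\mu$. The matchings have one arc, so different $e_{ab}$ map into different summands $S_\pi$. Hence each $e_{ab}$ kills $S^\mu$, which is therefore a $B_f(t)$-submodule.
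\end{proof}

\section{The spectrum and the Calogero--Moser space}\label{s4}
\subsection{}
We recall some results of \cite{W}. The space $\cC_m$ consists of the pairs $(X,Z)$ of $m\times m$ matrices with $\rk([Z,X]+1)=1$, up to conjugation. It is a smooth irreducible affine variety of dimension $2m$, and $\cC_0$ is a point. Put $\cC_f=\prod_\ep\cC_{n_\ep}$, where $n_\ep$ is the number of letters $\ep$ in $f$. For $(z,p)\in U\times\C^n$, define $P(z,p)=(X_\ep,Z_\ep)_\ep\in\cC_f$ by
\[ Z_\ep=\operatorname{diag}(z_a),\qquad (X_\ep)_{aa}=p_a,\qquad (X_\ep)_{ab}=(z_a-z_b)^{-1}, \]
where $a\ne b$ run over the sites of colour $\ep$. The map $(z,p)\mapsto P(z,p)$ identifies $(U\times\C^n)/S_f$ with an open subset of $\cC_f$. In particular, it is \'etale.

Suppose that $X'$ and $X''$ have disjoint spectra. Then there is a unique point $(X',Z')*(X'',Z'')$ with $X=X'\oplus X''$ and with $Z',Z''$ as the diagonal blocks of $Z$. The map $*$ is a local analytic isomorphism, inverted by taking spectral projectors. So every point factors uniquely as $P=P^0*P^\times$, where $X$ is nilpotent in $P^0$ and invertible in $P^\times$. In $\cC_f$ we apply these operations to each colour.

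The locus in $\cC_m$ where $X$ is nilpotent is a disjoint union of closed subvarieties $\Omega_\mu\cong\C^m$, indexed by the partitions of $m$. By \cite[Section 1]{MTV2}, $\Omega_\mu$ is the closure of the set of $P(z,p)$ such that $p$ is a joint eigenvalue of the operators $\sum_b s_{ab}/(z_a-z_b)$ on $S^\mu$. In particular, $\tr XZ$ is constant on $\Omega_\mu$. For a shape $\mu$, put $\Omega_\mu=\prod_\ep\Omega_{\mu^\ep}$.

\subsection{}
On pairs with invertible $X$, consider the involution
\[ \theta_t(X,Z)=\bigl(-X^T,\ (Z+\tau X^{-1})^T\bigr). \]
It commutes with $*$. Let $\cY_t$ be the set of families $(P_\ep)$ with invertible $X_\ep$ and $P_{\bar\ep}=\theta_t(P_\ep)$; the sizes of the matrices will be clear from the context. The substitution $Z\mapsto Z+\frac\tau2X^{-1}$ conjugates $\theta_t$ to the involution $(X,Z)^\dagger=(-X^T,Z^T)$. So the $\cY_t$ form a trivial family over the $t$-line. For $\mu\in\Lambda_f$, put
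\[ \cS_t(\mu)=\{P\in\cC_f: P^0\in\Omega_\mu,\ P^\times\in\cY_t\},\qquad \cS(\mu)=\{(t,P):P\in\cS_t(\mu)\}, \]
and let $\overline\cS(\mu)$ be the closure of $\cS(\mu)$ in $\C\times\cC_f$.

\begin{lem}\label{strata}
Let $n=|\mu|+2k$. The variety $\cS_t(\mu)$ is locally closed, smooth and irreducible of dimension $n$, and $\overline\cS(\mu)$ is irreducible of dimension $n+1$. The function $\sum_\ep\tr X_\ep Z_\ep+k\tau$ is constant on $\overline\cS(\mu)$.
\end{lem}
\begin{proof}
Factorization embeds $\Omega_\mu\times\cY_t$ as the locally closed subvariety $\cS_t(\mu)$. In case GL, $\cY_t$ is the graph of $\theta_t$ over an open subset of $\cC_k$. In case O, it consists of the points $Q*\theta_t(Q)$, where $Q\in\cC_k$ has spectrum disjoint from its negative. Locally it is again a graph. In both cases $\cY_t$ is smooth and irreducible of dimension $2k$. Finally, $\tr XZ$ is additive under $*$, and its values at $Q$ and $\theta_t(Q)$ add up to $-k\tau$.
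\end{proof}

\begin{lem}\label{closure}
The fibre of $\overline\cS(\lambda)$ over $t$ lies in the union of $\cS_t(\lambda)$ and the $\cS_t(\mu)$ with $|\mu|>|\lambda|$. Its cycle is
\[ \sum_{\mu\in\Lambda_f}m_t(\lambda,\mu)\,\overline{\cS_t(\mu)}, \]
where the integers $m_t(\lambda,\mu)\ge0$ do not depend on $f$, and $m_t(\lambda,\lambda)=1$.
\end{lem}
\begin{proof}
Let $P\in\cC_f$, with $P^0\in\Omega_\mu\subset\cC_{f'}$. Write the points near $P$ as $P'*P''$, with $P'$ near $P^0$ and $P''$ near $P^\times$. The involution $\theta_t$ preserves absolute values of eigenvalues. So $(t,P'*P'')\in\cS(\lambda)$ if and only if $(t,P')\in\cS'(\lambda)$ and $P''\in\cY_t$. Here $\cS'(\lambda)$ is defined by the word $f'$, and is empty if $\lambda\notin\Lambda_{f'}$. Thus near $(t,P)$, and compatibly with the projections to the $t$-line, $\overline\cS(\lambda)$ is the product of $\overline{\cS'}(\lambda)$ and the smooth variety $\cY_t$.

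If $(t,P)\in\overline\cS(\lambda)$, it follows that $P^\times\in\cY_t$ and $|\mu|\ge|\lambda|$. If $|\mu|=|\lambda|$, then $\cS'(\lambda)=\C\times\Omega_\lambda$ is closed, so $\mu=\lambda$ and the fibre is reduced at $P$. The fibre has pure dimension $n$, so its components are among the $\overline{\cS_t(\mu)}$. By the product structure, the multiplicity along $\cS_t(\mu)$ equals the multiplicity along $\Omega_\mu$ of the fibre of $\overline{\cS'}(\lambda)$. The latter does not involve $f$.
\end{proof}

\subsection{}
Let $\mathcal A=\cO(U\times\C^n)\rtimes S_f$. Denote its transpositions by $\sigma_{ab}$, with $\sigma_{ab}=0$ if $f_a\ne f_b$. The classical Dunkl elements
\[ y_a=p_a-\sum_{b\ne a}(z_a-z_b)^{-1}\sigma_{ab} \]
commute and satisfy $[y_c,z_a]=-\sigma_{ac}$ for $c\ne a$. For a polynomial $g$, the element $\sum_{f_a=\ep}g(y_a)$ is central \cite{EG}, so it is an invariant function. To find this function, apply the element to $1\in\cO(U\times\C^n)$. Let $v=(1,\dots,1)^T$. Induction on the degree gives $g(y_a)1=(v^Tg(X_\ep))_a$. Since $vv^T=[Z_\ep,X_\ep]+1$, the sum over $a$ is $\tr g(X_\ep)$. The automorphism $p_a\mapsto p_a+sz_a$ of $\mathcal A$ now gives
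\begin{equation}\label{dunkl}
\sum_{f_a=\ep}g(y_a+sz_a)=\tr g(X_\ep+sZ_\ep),\qquad s\in\C .
\end{equation}

\begin{lem}\label{large}
Fix $z$ such that the numbers $z_a-z_b$, $a\ne b$, are distinct. If $|t|$ is large enough, then $P(z,p)\in\cS_t(\lambda)$ for every joint eigenvalue $p$ of the $H_a$ on $\Delta_t(\lambda)$.
\end{lem}
\begin{proof}
\emph{Step 1.} Let $n=|\lambda|+2k$. By \eqref{cell}, $H_a=-tA_a+H_a^0$ with $H^0_a$ independent of $t$. Here $A_a$ acts on $S_\pi$ by $(z_a-z_b)^{-1}$ if $\{a,b\}\in\pi$, and by $0$ if $a$ is free. These scalars distinguish the matchings. So for large $t$ the module splits into invariant subspaces tending to the $S_\pi$. By first order perturbation theory, for free $c$ the restriction of $H_c$ to such a subspace tends to the diagonal block of $H_c^0$. This block is $\sum_{d\text{ free}}s_{cd}/(z_c-z_d)$.

Thus, for some matching, $p_a=-t/(z_a-z_b)+O(1)$ on its arcs, while the remaining coordinates of $p$ approach the Gaudin spectrum on $S^\lambda$. Hence $\bigoplus_\ep X_\ep$ has $2k$ simple nonzero eigenvalues of order $t$. The factor $P'$ of $P(z,p)$ belonging to the other eigenvalues approaches a finite subset of $\Omega_\lambda$.

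\emph{Step 2.} Make $\Delta_t(\lambda)^*$ a left module by the anti-involution fixing all $s_{ab}$ and $e_{ab}$. Then $\mathcal A$ acts on $\cO(U)\otimes\Delta_t(\lambda)^*$, with $S_f$ acting diagonally and $p_a$ acting by $H_a$. Let $\cE$ be the quotient of this module by the ideal of the $S_f$-orbit of our point $(z,p)$. It is nonzero and finite-dimensional, and invariant functions act on it by their values at $(z,p)$.

Choose $\pi$ and $\delta\in S_\pi^*$ whose image $\phi\in\cE$ is nonzero. We have $y_a\delta=-\sum_b(z_a-z_b)^{-1}e_{ab}\delta$, and $e_{ab}\delta=0$ unless $\{a,b\}\in\pi$. So for $c$ free and $\{a,b\}\in\pi$,
\begin{equation}\label{rel}
y_c\phi=0,\qquad (y_a+y_b)\phi=0,\qquad (z_ay_a+z_by_b)\phi=-t\phi-\phi'.
\end{equation}
By \eqref{cell}, $\phi'$ is a sum of terms $\sigma_{ad}\phi$ and $\sigma_{bd}\phi$ with $d\ne a,b$. In case O we also have $\sigma_{ab}\phi=\phi$.

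Decompose $\phi=\sum\phi_\xi$ along the generalized eigenspaces $\cE_\xi$ of $(y_1,\dots,y_n)$. Call $\xi$ \emph{present} if $\phi_\xi\ne0$. By \eqref{dunkl}, $(\xi_a)_{f_a=\ep}$ is then the spectrum of $X_\ep$. By \eqref{rel}, $\xi_c=0$ at free sites and $\xi_a=-\xi_b$ on arcs. So the coordinates of $\xi$ at the matched sites are the $2k$ simple eigenvalues of Step 1, and $P'$ is nilpotent. The $\Omega_\mu$ are closed and disjoint, so $P^0=P'\in\Omega_\lambda$ for large $t$.

\emph{Step 3.} Fix a present $\xi$. For a matched site $a$, let $(\xi_a,q_a)\in\cC_1$ be the factor of $P(z,p)$ at the eigenvalue $\xi_a$. Choose $g$ agreeing to high order with $x$ at $\xi_a$, and with $0$ at the other eigenvalues. Take the $\cE_\xi$-diagonal block of \eqref{dunkl} and of its derivative at $s=0$. We find that $y_a$ acts on $\cE_\xi$ by the scalar $\xi_a$, and that the diagonal block of $z_a$ is the scalar $q_a$.

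Now take the $\xi$-component of the last relation in \eqref{rel}. For $d\ne a,b$, exchanging $\xi_d$ with $\xi_a$ or $\xi_b$ destroys the equality $\xi_a=-\xi_b$. Hence $\phi'_\xi=0$. If $\eta\ne\xi$ is present, choose a matched site $c\ne a$ with $\eta_c\ne\xi_c$. The relation $[y_c,z_a]=-\sigma_{ac}$ gives
\[ (\xi_c-\eta_c)(z_a\phi_\eta)_\xi=-(\sigma_{ac}\phi_\eta)_\xi . \]
For the same reason, the right side vanishes unless we are in case O, $c=b$ and $\eta=\sigma_{ab}\xi$. In that case $\xi_b-\eta_b=2\eta_a$, so $(z_ay_a\phi_\eta)_\xi=-\hf\phi_\xi$. The same holds with $a$ and $b$ exchanged. In both cases GL and O we obtain
\[ \xi_aq_a+\xi_bq_b=-\tau . \]
This says that $(\xi_b,q_b)=\theta_t(\xi_a,q_a)$. Therefore $P^\times\in\cY_t$.
\end{proof}

\subsection{}\label{sheaf}
Treat $t$ as a variable. Let $\cM=\cO(\C\times U)\otimes\Delta(\lambda)$, and let $\cR\subset\End\cM$ be the algebra generated over $\cO(\C\times U)$ by the $H_a$. The points of $\Sigma(\lambda)=\operatorname{Spec}\cR$ are the triples $(t,z,p)$ such that $p$ is a joint eigenvalue on $\Delta_t(\lambda)$. The algebra $\cR$ is finite and torsion-free over $\cO(\C\times U)$, and the spectrum is simple for generic $(t,z)$. Hence $\Sigma(\lambda)$ is reduced, each of its components maps onto $\C\times U$, and $\cM$ has generic rank one on each component.

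\begin{thm}\label{spec}
The variety $\Sigma(\lambda)$ is the preimage of $\overline\cS(\lambda)$. For all $t\in\C$ and $z\in U$, a point $p$ lies in the joint spectrum of the $H_a$ in $B_f(t)$ if and only if $P(z,p)^\times\in\cY_t$.
\end{thm}
\begin{proof}
The pairs $(t,z)$ of Lemma \ref{large} are Zariski dense, so each component of $\Sigma(\lambda)$ maps into $\overline\cS(\lambda)$. The variety $\Sigma(\lambda)$ is closed, $S_f$-stable and of dimension $n+1$. By Lemma \ref{strata}, it is the whole preimage. The spectrum in $B_f(t)$ is the union of the spectra on the cell modules. So the second claim follows from Lemma \ref{closure}.
\end{proof}

We say that an eigenvalue $p$ \emph{has type} $\mu$ if $P(z,p)\in\cS_t(\mu)$.

\section{Generalized eigenspaces of the Gaudin Hamiltonians}\label{s5}
\subsection{}
Let $\se_p\in B_f(t)$ be the spectral projector of a joint eigenvalue $p$.

\begin{prop}\label{Q}
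Let $t\in\C$, let $z$ be generic, and let $p$ have type $\mu$. Up to isomorphism, the object $Q(\mu)=(f,\se_p)$ depends only on $t$ and $\mu$, and $[Q(\mu)]=\sum_\lambda m_t(\lambda,\mu)\lambda$. Moreover, $R(\mu)$ is a summand of $Q(\mu)$, and $Q(\mu)$ is a summand of $\widetilde R(\mu)$.
\end{prop}
\begin{proof}
Both $\cM$ and $\cR$ are flat over the $t$-line and have generic rank one on $\Sigma(\lambda)$. So their specializations at $t$ have the same length at the generic point of each component of the fibre \cite[Lemma A.2.7]{F}. By Theorem \ref{spec} and Lemma \ref{closure}, this length is $m_t(\lambda,\mu)$ on the components over $\cS_t(\mu)$. Over a dense open subset of $U$ the components are disjoint and \'etale, and the length is the dimension of the generalized eigenspace in $\Delta_t(\lambda)$. This gives the class of $(f,\se_p)$, which determines the object. By $(\star)$, $R(\mu)$ is a summand.

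For the last claim we may take $f$ to be the colour sequence of $T=T_\mu$. Let $z$ tend to the limit \eqref{limit} through generic points. All eigenvalues on $S^\mu$ have type $\mu$, and we can choose them so that $(z_ap_a+\tau/2)_a$ tends to the residue sequence of $T$. The corresponding idempotents $\se_p$ define isomorphic objects, so they are conjugate. Multiplicities of eigenvalues can only increase in the limit. Hence $\rk(\se_p|D)\le\rk(\se_T|D)$ for every simple module $D$. This means that $(f,\se_p)$ is isomorphic to a summand of $(f,\se_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{Q} and \ref{tab}(1), each $\se_p$ has rank at most one on each cell module. This proves (1).

Lift $\se_p$ to an idempotent $\tilde\se$ of the algebra $\widetilde B=B_f(w)$ over $\C[[w-t]]$. Its ranks on the cell modules are unchanged, and $\widetilde B$ acts faithfully on their sum. So $\tilde\se\widetilde B\tilde\se$ is commutative and free of rank $\sum_\lambda\rk(\se_p|\Delta_t(\lambda))$. Therefore $\bigoplus_p\se_pB_f(t)\se_p$ is commutative of dimension $\sum_\lambda\dim\Delta_t(\lambda)$. It contains the $H_a$ and their centralizer, so it equals the centralizer. This proves (2).

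An object with a commutative endomorphism algebra has no repeated indecomposable summand. Together with Propositions \ref{Q} and \ref{tab}(3), this proves (3).
\end{proof}

\begin{rem}
Outside case O with $t\in2\Z$, it follows that the multiplicities $m_t(\lambda,\mu)$ are the decomposition numbers of $B_f(t)$. For generic $z$, the number of eigenvalues of type $\mu$ is the multiplicity of $R(\mu)$ in $f$.
\end{rem}

\subsection{}
For non-integer $t$, no genericity is needed. The next theorem extends a result of \cite{MTV3} on the symmetric group.

\begin{thm}\label{cyclic}
Let $t\notin\Z$ and $z\in U$. Then $\Delta_t(\lambda)$ is the regular representation of the algebra generated by the $H_a$ acting on it, and its joint eigenspaces are one-dimensional. The $H_a$ generate a maximal commutative subalgebra of $B_f(t)$.
\end{thm}
\begin{proof}
By Lemma \ref{closure}, the complement of $\cS(\lambda)$ in $\overline\cS(\lambda)$ is the zero set of the coefficient of $x^{|\lambda|}$ in $\prod_\ep\det(x-X_\ep)$. So each of its components $C$ has dimension $n$. The general point of $C$ lies in some $\cS(\mu)$ with $|\mu|>|\lambda|$. The last claim of Lemma \ref{strata}, applied to $\lambda$ and to $\mu$, shows that $C$ lies over a single value $t_0$. By dimension, $C=\overline{\cS_{t_0}(\mu)}$, so $m_{t_0}(\lambda,\mu)>0$. By Proposition \ref{Q}, two different paths then have the same types, which forces $t_0\in\Z$.

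So for $t\notin\Z$ the fibre $\Sigma_t(\lambda)$ is \'etale over $\cS_t(\lambda)$, and is smooth of dimension $n$. The specialization of $\cM$ is free over $\cO(U)$, so it has depth $n$ at every point of $\Sigma_t(\lambda)$. By the Auslander--Buchsbaum formula it is locally free, and its rank is one. Thus $\Delta_t(\lambda)$ is free of rank one over the algebra of functions on the fibre of $\Sigma_t(\lambda)$ over $z$. That fibre is a local complete intersection, so its local algebras have one-dimensional socles. The spectra for different $\lambda$ are disjoint, and the last claim follows from $B_f(t)=\prod\End\Delta_t(\lambda)$.
\end{proof}

\section{Pseudo-differential operators with no monodromy}\label{s6}
\subsection{}
Let $P=(X,Z)\in\cC_m$, with $[Z,X]+1=vw$ for a column $v$ and a row $w$. Wilson's wave function is
\[ \psi_P(u,x)=e^{ux}\bigl(1-w(x-X)^{-1}(u-Z)^{-1}v\bigr). \]
Let $K_P$ be the pseudo-differential operator with $K_Pe^{ux}=\psi_P$. For $\xi\in\C$, let $W_\xi(P)\subset\C((x-\xi))$ be the closed span of the expansions of the functions $\psi_P(u,\cdot)$. We use the following results of \cite[Sections 5--7]{W}, with the labelling of cells from \cite{MTV2}.
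\begin{itemize}
\item[(W1)] $W_\xi(P)$ is commensurable with $\C[[x-\xi]]$, of relative index zero. It depends only on the factor of $P$ at the eigenvalue $\xi$, and it determines this factor.
\item[(W2)] If $X-\xi$ is nilpotent and $g\in\C[[x-\xi]]^\times$, then $gW_\xi(X,Z)=W_\xi\bigl(X,Z+(g'/g)(X)\bigr)$.
\item[(W3)] The annihilator of $W_\xi(P)$ under the pairing $\res_\xi w_1(x)w_2(-x)\,dx$ is $W_{-\xi}(P^\dagger)$.
\item[(W4)] The map $W_0$ identifies $\Omega_\mu$ with the Schubert cell of closed subspaces whose elements have orders $j-1-\mu'_j$, $j\ge1$. Here $\mu'$ is the transposed partition. For $P\in\Omega_\mu$, the operator $K_P\partial^m$ is differential and all its solutions are polynomials.
\end{itemize}

Consider $L=K_{P_1}\partial^\tau K_{P_2}^*$ for arbitrary $P_1$, $P_2$ and $\tau$. Expanding its coefficients at infinity, write $L=\sum_{j\ge0}u^{-j}\ell_j(\partial)$. For $j\ge1$, the function $x^{-\tau}\ell_j(x)$ is rational and vanishes at infinity. Call $L$ \emph{Fuchsian} if its coefficients satisfy $b_i=O(u^{-i})$. Equivalently, all $x^{j-\tau}\ell_j(x)$ are polynomials.

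\begin{lem}\label{hirota}
Suppose that $\xi\ne0$ or $\tau=0$. All $\ell_j$ are regular at $\xi$ if and only if
\begin{equation}\label{bil}
\res_{x=\xi}\psi_{P_1}(u,x)\,x^\tau\,\psi_{P_2}(u',-x)\,dx=0\quad\text{for all }u,u'.
\end{equation}
\end{lem}
\begin{proof}
The operator $L$ is a finite sum of terms $\alpha(u)h(\partial)\beta(u)$. The symbol of such a term is $\sum_r\alpha(u)\beta^{(r)}(u)h^{(r)}(x)/r!$. Integration by parts gives $\res_\xi e^{sx}h^{(r)}dx=(-s)^r\res_\xi e^{sx}h\,dx$. Hence $\sum_ju^{-j}\res_\xi e^{sx}\ell_j\,dx$ is the expansion of the left side of \eqref{bil} with $u'=u-s$. It vanishes for all $s$ if and only if no $\ell_j$ has a pole at $\xi$.
\end{proof}

With $\tau=0$ and (W3), the lemma gives $K_PK^*_{P^\dagger}=1$.

\begin{prop}\label{fuchs}
The operator $K_{P_1}\partial^\tau K_{P_2}^*$ is Fuchsian if and only if $P_2^\times=\theta_t(P_1^\times)$.
\end{prop}
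\begin{proof}
Condition \eqref{bil} says that $W_{-\xi}(P_2)$ lies in the annihilator of $x^\tau W_\xi(P_1)$. For $\xi\ne0$, this annihilator is $W_{-\xi}(\theta_tP_1^\times)$ by (W1)--(W3). Both spaces have index zero, so inclusion means equality. Hence the $\ell_j$ are regular at all $\xi\ne0$ if and only if $P_2^\times=\theta_t(P_1^\times)$.

It remains to see that $x^{j-\tau}\ell_j$ is always regular at $0$. Consider the series $\sum u^{-j}k_j(\partial)$ with $k_j$ rational and $x^jk_j(x)$ regular at $0$. By the Leibniz rule, they form a ring stable under $*$ and under conjugation by $\partial^\tau$. It suffices to show that this ring contains every $K_P$. It contains $K_{P^0}$, which is Fuchsian by (W4). It contains $K_PK_{P^0}^{-1}=K_PK^*_{(P^0)^\dagger}$ by (W1), (W3) and Lemma \ref{hirota} with $\tau=\xi=0$. So it contains $K_P$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{B}]
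Let $p\in\C^n$, and let $K_\ep$ and $\psi_\ep$ correspond to the components of $P(z,p)$. Then $\psi_\ep=e^{ux}\bigl(1-\sum_ac_a(x)/(u-z_a)\bigr)$, where
\[ (x-p_a)c_a+\sum_{b\ne a}\frac{c_b}{z_a-z_b}=1 \]
and $a,b$ have colour $\ep$. This equation says that the constant term of $\psi_\ep$ at $u=z_a$ is $p_a$ times the residue. Equivalently, $d_aK_\ep$ has no pole at $z_a$. This operator is monic, so its inverse has no pole there either.

Hence an operator $L$ satisfies the no-monodromy condition with parameters $p$ if and only if $K_\bullet^{-1}L(K_\bb^*)^{-1}$ has no poles at the $z_a$. If $L\in\Op_t(f,z)$, the lower coefficients of this product have no other poles and vanish at infinity, so they are zero. Thus
\begin{equation}\label{L}
L=K_\bullet\,\partial^\tau K_\bb^* .
\end{equation}
Conversely, \eqref{L} lies in $\Op_t(f,z)$ exactly when it is Fuchsian. By Proposition \ref{fuchs} and Theorem \ref{spec}, this happens exactly when $p$ is in the spectrum.

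Finally, expanding \eqref{L} shows that the residue of $b_1^2/2-b_2$ at $z_a$ is $p_a$ in case GL and $2p_a$ in case O. So $L$ determines $p$.
\end{proof}

\begin{rem}\label{higher}
Let $L$ be a differential operator of order $t$ with exponents $0,\dots,t-2,t$ and no monodromy at $z_a$. Adjoin to its kernel a function vanishing to order $t-1$. The resulting space has a nonvanishing Wronskian. Since $(u-z_a)L$ is regular, this shows that $d_aL$ is regular for some $p_a$. The condition for $\circ$ is the adjoint one.

So in case GL and for large integers $t$, the eigenvalues of the generating operator of the higher Hamiltonians lie in $\Op_t(f,z)$, see \cite[Section 5]{FRU}. For this operator the residue of $b_1^2/2-b_2$ at $z_a$ is $H_a$. By simplicity of the generic spectrum and interpolation, it is given by \eqref{L} with $p_a=H_a$, for all $t$ and $z$. Thus the Bethe algebra of \cite{FRU} on a word is generated by the $H_a$.
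\end{rem}

\section{Supergroups and ratios of differential operators}\label{s7}
\subsection{}
We use the notation of Theorem \ref{C}, so $\tau=M-N'\in\Z$. Let $L\in\Op_t(f,z)$ correspond to $P=P(z,p)$. Let $r(P)$ be the rank of the pairing
\[ \langle w_1,w_2\rangle=\res_0\,w_1(x)\,x^\tau w_2(-x)\,dx \]
between $W_0(P_\bullet)$ and $W_0(P_\bb)$. It is finite and depends only on $P^0$.

\begin{lem}\label{ratio}
The operator $L$ is a ratio $D_1D_2^{-1}$ as in Theorem \ref{C} if and only if $r(P)\le N'$.
\end{lem}
\begin{proof}
Assign to $\alpha\partial^{-1}\beta$ the kernel $\alpha(u)\beta(u')$. Then $\alpha\partial^{-j-1}\beta$ has the kernel $\alpha(u)(u-u')^j\beta(u')/j!$. So the kernel of the negative order part $L_-$ is the sum over all $\xi$ of the residues \eqref{bil}, with $P_1=P_\bullet$ and $P_2=P_\bb$. Only $\xi=0$ contributes. Hence
\[ L_-=\sum_{i=1}^{r(P)}\alpha_i\partial^{-1}\beta_i, \]
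where $(\alpha_i)$ and $(\beta_i)$ are linearly independent families of rational functions.

For a differential operator $D$ we have $(LD)_-=\sum\alpha_i\partial^{-1}D^*(\beta_i)$. So $LD$ is differential if and only if $D^*$ kills all $\beta_i$. The least order of such a monic $D$ is $r(P)$. This proves the necessity.

Let $D_2$ have this least order, and put $D_1=LD_2$. All solutions of $D_2^*$, and hence of $D_2$, are rational. The operator $L^{-1}=K_{P_2^\dagger}\partial^{-\tau}K^*_{P_1^\dagger}$ is also Fuchsian, and $D_1$ has the least order for which $L^{-1}D_1$ is differential. By the same argument, all solutions of $D_1$ are rational. If $r(P)<N'$, multiply both operators on the right by $g^{-1}\partial^{N'-r(P)}g$, where $g$ is a common denominator of their solutions.
\end{proof}

\subsection{}
The zeros of $o^\ep_\mu$ in $\frac{\tau+1}2+\Z$ will be called \emph{holes}. In increasing order they are $h^\ep_j=j-1-(\mu^\ep)'_j+\frac{\tau+1}2$. Call $\mu$ a \emph{cross shape} if
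\[ (\mu^\bullet)'_i+(\mu^\bb)'_j\le M\quad\text{for some } i,j\ge1\text{ with } i+j=N'+2 . \]
This inequality is equivalent to $h^\bullet_i+h^\bb_j\ge1$.

\begin{lem}\label{rank}
A general point of $\Omega_\mu$ has $r\le N'$ if and only if $\mu$ is a cross shape.
\end{lem}
\begin{proof}
Put $x_h=x^{h-(\tau+1)/2}$, so that $\langle x_h,x_{h'}\rangle=\pm\delta_{h,-h'}$. By (W4), the spaces $W_0(P_\ep)$ have bases $w^\ep_j$ with lowest terms proportional to $x_{h^\ep_j}$ and arbitrary higher terms. If $h^\bullet_i+h^\bb_j\ge1$, the matrix of the pairing vanishes outside its first $i-1$ rows and $j-1$ columns. So $r\le N'$ for a cross shape.

Suppose instead that $h^\bb_j\le-h^\bullet_i$ whenever $i+j=N'+2$. It is enough to find one point with $r>N'$. Put
\[ w^\bb_j=x_{h^\bb_j}+s\,x_{-h^\bullet_{N'+2-j}} \]
for $1\le j\le N'+1$ in case GL, and for $N+2\le j\le2N+2$ in case O. Take monomials for all other basis vectors. Consider the initial minor of size $N'+1$ as a polynomial in $s$. Its coefficient of $s^{N'+1}$ is the determinant of a signed permutation matrix; in case O this uses $h_1,\dots,h_{N+1}<0$. So $r>N'$ for large $s$.
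\end{proof}

Let $\Phi$ be the tensor functor to $G$-modules.

\begin{lem}\label{survive}
We have $\Phi Q(\mu)\ne0$ if and only if $\mu$ is a cross shape.
\end{lem}
\begin{proof}
In case GL we have $Q(\mu)\cong R(\mu)$, and this is the theorem of Comes and Wilson \cite[Section 8]{CW}. In case O, the nonzero $\Phi R(\mu)$ were classified by cap diagrams in \cite{CH}; we prove directly the form we need. By Proposition \ref{Q}, it suffices to show that $\Phi R(\mu)\ne0$ for cross shapes and $\Phi\widetilde R(\mu)=0$ for the others. We use induction on $|\mu|$.

Suppose that $\mu$ is $\nu$ plus the chosen good box, lying in column $i$ and having shifted content $\rho$. If $\Phi\widetilde R(\nu)=0$, then $\Phi\widetilde R(\mu)=0$. If $\Phi R(\nu)\ne0$, then $\Phi R(\mu)\ne0$ by Proposition \ref{tab}(2). So we need that $\mu$ is a cross shape exactly when $\nu$ is. One direction is clear. Suppose that $\nu$ is a cross shape and $\mu$ is not. Then the holes of $\mu$ satisfy $h_j=-h_i=-\rho+\hf$ for $j=2N+3-i$. The box is good, so $-\rho-\hf$ is also a hole, and $h_{j-1}=h_j-1$. The box is removable, so $h_{i+1}\ge h_i+2$. Hence $h_{i+1}+h_{j-1}\ge1$, a contradiction.

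Now suppose that $\mu$ has no good box. By Lemma \ref{minimal}, $\widetilde R(\mu)=R(\mu)$ has class $\mu$, and the odd function $o_\mu(x)-o_\mu(-x)$ is non-increasing. So if $h<0$ is a hole, then $-h$ is a hole.

If $h_{N+1}\ge0$, then $h_{N+1}+h_{N+2}\ge1$, so $\mu$ is a cross shape. Also $\mu'_{N+1}\le M/2$. Let $V'\subset V$ be an isotropic subspace of dimension $(\lfloor M/2\rfloor\,|\,N)$. The space $(V')^{\otimes|\mu|}$ is killed by all contractions, and it contains $S^\mu$ by the hook theorem of Berele--Regev and Sergeev. Hence $\Phi R(\mu)\ne0$.

If $h_{N+1}<0$, then $\pm h_1,\dots,\pm h_{N+1}$ are holes. So $h_{2N+3-i}\le-h_i$ for $i\le N+1$, and $\mu$ is not a cross shape. Let $g$ be in a maximal torus of $G$. For a diagram $b$, the supertrace of $gb$ on a tensor power of $V$ is a monomial in $t$ and the $\str g^k$, and this monomial does not depend on $G$. So the character formula for large orthogonal groups \cite{Ram} remains valid. It shows that the supercharacter of $\Phi R(\mu)$ is the universal character \cite{KT}
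\[ \hf\det\bigl(E_{t/2-h_i+j}+E_{t/2-h_i-j}\bigr)_{1\le i\le l,\ 0\le j<l}, \]
where $l$ is large and $E(y)=\sum E_ky^k=\operatorname{sdet}(1+yg)$. The row of a hole $h$ has the entries
\[ \res_0E(y)\,y^{h-t/2}(y^j+y^{-j})\,dy/y . \]
Since $E(y)=y^tE(1/y)$, the row of $-h$ consists of minus the residues of the same forms at infinity. For general $g$, the other poles are simple and form $N$ pairs $y_k^{\pm1}$. So the difference of the two rows lies in the span of the $N$ vectors $(y_k^j+y_k^{-j})_j$. There are $N+1$ such differences, so the determinant vanishes on the torus. Taking for $g$ the parity operator gives $\dim\Phi R(\mu)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Each $\cS_t(\mu)$ is irreducible of dimension $n$. So for generic $z$, the rank $r$ takes its general value at all eigenvalues of type $\mu$. By Lemmas \ref{ratio} and \ref{rank}, the corresponding operator $L$ is a ratio of the required form exactly when $\mu$ is a cross shape. The generalized eigenspace in $V^f$ is $\Phi Q(\mu)$, which by Lemma \ref{survive} is nonzero under the same condition. Together with Theorem \ref{B}, this gives the bijection.

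The functor $\Phi$ is full, so $\End_G\Phi Q(\mu)$ is a quotient of $\End Q(\mu)$. By Theorem \ref{A}, the latter algebra is commutative, and it is local except in case O with $t$ even. Since $t=M-2N$ in case O, the last two statements follow. \qed

\end{document}
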